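\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,enumerate,theorem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
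\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Kur}{K^{\mathrm{ur}}}
\newcommand{\pigeo}{\pi_1^{\mathrm{geo}}}
\newcommand{\qed}{\hbox{}\nolinebreak\hfill$\Box$\par\medskip}

\begin{document}

\title{Infinite Pro-Galois Covers with Split Points\\ for All Curves of Genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ell$ be a prime. We show that every curve of genus $2$ over a field of characteristic different from $\ell$ acquires, over an extension of bounded degree, an infinite unramified pro-$\ell$ Galois cover in which all Weierstrass points split completely. More generally, every family of curves of genus at least $2$ over a connected $\Z[1/\ell]$-scheme acquires an infinite pro-$\ell$ Galois cover with geometrically connected fibers after a finite \'etale base change, and finitely many sections fixed by non-trivial automorphisms can be made to split. On the generic curve in characteristic $0$, no other point has this property for infinitely many $\ell$.
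\end{abstract}

\begin{center}\begin{minipage}{110mm}\footnotesize
{\bf Key words:} Fundamental groups, curves of genus 2, split points, Golod--Shafarevich groups, Johnson filtration.

{\bf MSC2020:} 14H30, 14H10, 11G30, 20E18.
\end{minipage}\end{center}

\section{Introduction and Main Result}

All curves in this article are smooth, proper and geometrically connected. We are concerned with two questions on a curve $C$ over a field $K$. Is there an infinite tower of curves over $K$ which are unramified Galois covers of $C$? If so, can a given rational point of $C$ split completely in the whole tower?

Diem and Frey \cite{DF} answered the first question for certain non-constant curves of genus $2$ in odd characteristic, and they raised the second one for genus $2$ as an open problem. We prove that after a finite extension of $K$ the first question has a positive answer for every curve of genus $\geq 2$, and the second one for every Weierstrass point of every curve of genus $2$. There is no restriction on the characteristic. For some non-constant curves an extension of the constants is enough.

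\begin{example}\label{example}
Every prime field of characteristic $\neq 2$ has a finite extension $k$ such that the non-isotrivial curve of genus $2$
\[ Y^2=(X^2-4)\bigl((X^2-2)^2-4t^4\bigr) \]
has, over $k(t)$, an infinite tower of unramified Galois covers in which a point at infinity splits completely. The same holds over $k$ for each value $t\in k$ with $t^4\neq 0,1$.
\end{example}

\subsection{Background}

We use the language of \cite{DF}.

\begin{definition}
Let $\cC$ be a curve over a connected scheme $S$. A \emph{pro-Galois curve cover} of $\cC$ is a projective limit of finite \'etale Galois covers of $\cC$ which are again curves over $S$. A section of $\cC$ \emph{splits completely} in it if its preimage in each of these covers is a disjoint union of copies of $S$.
\end{definition}

For a curve $C$ over a field $K$ and $P\in C(K)$, the \'etale covers in which $P$ splits completely are classified by the \emph{$K$-rational geometric fundamental group} $\pigeo(C,P)$ of \cite{FKV}. This is the largest quotient of $\pi_1(C_{\overline K},P)$ on which the absolute Galois group $G_K$ acts trivially.

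Over finitely generated fields, infinite pro-Galois curve covers were found by Ihara \cite{Ih}, by Frey, Kani and V\"olklein \cite{FKV}, and by Frey and Kani \cite{FK}. Their examples include non-constant curves of each genus $\geq 3$ and, in positive characteristic, curves with infinite $\pigeo$. The main theorem of \cite{DF} starts from an isogeny of odd degree between elliptic curves over a smooth variety $S$ over a finite field of odd characteristic. It concerns the curve of genus $2$ obtained by gluing the two elliptic curves along their $2$-torsion. Over an elementary abelian $2$-cover of $S$, this curve has a pro-Galois curve cover whose group is, up to finite index, an infinite product of alternating groups. No point is shown to split.

Recently Chenal \cite{Ch} and Keller and Pagano \cite{KP} obtained curves over $\Q$ with infinite $\pigeo$, and even towers which are \'etale over integral models. They apply the Golod--Shafarevich theorem to special hyperelliptic curves of large genus $g$ with only $O(g/\log g)$ primes of bad reduction. In the opposite direction, Steklov \cite{St} shows that over a finitely generated field of characteristic $0$ all open subgroups of $\pigeo(C,P)$ have finite abelianization.

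\subsection{The Main Result}

\begin{theorem}\label{main}
Let $\ell$ be a prime, let $S$ be a connected locally noetherian scheme over $\Z[1/\ell]$, and let $\cC$ be a curve of genus $g\geq 2$ over $S$. Let $P_1,\dots,P_r$ $(r\geq 0)$ be sections of $\cC$, each of which is fixed by some non-trivial $S$-automorphism of $\cC$.

Then there are a connected finite \'etale Galois cover $T\to S$ and a pro-Galois curve cover of $\cC_T$ with the following properties.
\begin{enumerate}[a)]
\item Its Galois group $\cG$ is an infinite pro-$\ell$ group. It contains a free pro-$\ell$ group of rank $2$.
\item The sections $P_1,\dots,P_r$ split completely.
\end{enumerate}
The degree of $T\to S$ is bounded in terms of $g$, $r$ and $\ell$ alone, and its Galois group has a normal $\ell$-subgroup with quotient contained in $\GL_{2g}(\F_\ell)$.
\end{theorem}

For $r=0$ there is no hypothesis on the curve. By the \emph{Weierstrass points} of a hyperelliptic curve we mean the fixed points of the hyperelliptic involution. In every characteristic, the fixed scheme is finite of degree $2g+2$. So these points exist and become rational over an extension of degree at most $(2g+2)!$, and we obtain:

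\begin{corollary}\label{hyper}
Let $C$ be a hyperelliptic curve of genus $g\geq 2$ over any field $K$, for instance any curve of genus $2$, and let $\ell\neq\operatorname{char}(K)$ be a prime. There is an extension $L|K$, of degree bounded in terms of $g$ and $\ell$, such that $C_L$ has an infinite pro-$\ell$ Galois curve cover in which all Weierstrass points split completely. In particular, $\pigeo(C_L,P)$ is infinite for each Weierstrass point $P$.
\end{corollary}

\begin{remark}
Theorem \ref{main} applies to the families of \cite{DF}, but it produces different covers, and $T\to S$ is in general not abelian. Unlike \cite{Ch,KP}, we do not obtain towers over $\Q$ itself.
\end{remark}

It is natural to ask whether the condition on the sections can be removed. It cannot, and on the generic curve it is exactly the right one. Let $M$ be the moduli scheme over $\Q(\zeta_3)$ of curves of genus $g\geq 2$ with symplectic level-$3$-structure.

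\begin{theorem}\label{generic}
Let $K$ be the function field of $M$, let $C$ be the generic curve over $K$, and let $P\in C(\overline K)$. If $g=2$, assume that $P$ is not a Weierstrass point. Then for all but finitely many primes $\ell$, the maximal pro-$\ell$ quotient of $\pigeo(C_L,P)$ is finite for every finite extension $L$ of $K(P)$.
\end{theorem}

Thus $2$ is the only genus $\geq 2$ in which every curve has a point that, for each $\ell$ different from the characteristic, splits in an infinite pro-$\ell$ cover over some finite extension.

\subsection{Outline of the Proof}

Let $\Pi$ be the pro-$\ell$ fundamental group of a geometric fiber. Its Golod--Shafarevich polynomial $1-2gt+t^2$ is negative for $1/\alpha<t<1$, where throughout
\[ \alpha:=g+\sqrt{g^2-1}. \]
As in \cite{Ch}, we work with the action of $\pi_1(S)$ on $\Pi$ given by a section. We impose relations $\varphi(x)=x$, but only for those $\varphi$ which lie deep in the monodromy group. The use of deep elements of decomposition groups is familiar from the cutting of towers by Hajir, Maire and Ramakrishna \cite{HMR}. The quotient is infinite provided that the graded pieces of the monodromy group grow like $\beta^n$ with $\beta<\alpha$. The main point is to prove this growth estimate.

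In Section \ref{derivations} we count derivations of the Lie algebra of $\Pi$. In degree $n$ there are about $\alpha^n/n$. Passing to outer derivations saves a factor of order $n$, and commuting with an automorphism of prime order $q$ saves, on average, a factor $q$. Neither saving is exponential. In Section \ref{growth} we show that for a \emph{finitely generated} group such a saving forces an exponential one. Theorem \ref{main} is deduced in Section \ref{covers}, and Theorem \ref{generic} is proved in Section \ref{complements}.

\subsection{Derivation of the Example}

We use an unramified correspondence, in the spirit of Bogomolov and Tschinkel \cite{BT}, with the Fermat quartic $F: W^4=V^4-U^4$. Each of the eight points of $F$ with $UV=0$ is fixed by $U\mapsto -U$ or by $V\mapsto -V$. By Theorem \ref{main}, over a finite extension $k\ni\zeta_8$ of the prime field there are Galois curve covers $F_n\to F$ of unbounded degree in which these points split completely.

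Let $K\supseteq k$ be a field, let $t\in K$ with $t^4\neq 0,1$, and let $C$ be the curve of Example \ref{example}. The equations
\[ W^4=V^4-U^4,\qquad Z^4=V^4-t^4U^4 \]
define a curve $D\subset\mathbb{P}^3_K$ of genus $33$ with a map of degree $4$ to $F_K$. The functions $u=(V/U)^4$ and $y=VW/(UZ)$ satisfy $y^4=u(u-1)/(u-t^4)$. Hence $\eta=2u-1-y^4$ satisfies $\eta^2=(1+y^4)^2-4t^4y^4$, and
\[ X=y+y^{-1},\qquad Y=\eta\,(y-y^{-1})/y^2 \]
define a morphism $D\to C$. We have $[K(D):K(u,y)]=16$ and $[K(u,y):K(C)]=2$. So the morphism has degree $32$, and it is \'etale by the Hurwitz formula.

The poles of $X$ lie over $u=0,\infty,1,t^4$, where $Y/X^3$ takes the values $1,1,-1,-1$. Let $P\in C(K)$ be the point at infinity with $Y/X^3=1$. Its fiber in $D$ consists of the $32$ points with $UV=0$, and these are rational. They split completely in each connected component of $D\times_F F_n$, and such a component has degree at least $\deg(F_n/F)/4$ over $D$. Thus $\pigeo(C,P)$ is infinite. Finally, $C$ covers the elliptic curve $Y^2=(\xi-4)((\xi-2)^2-4t^4)$, whose $j$-invariant depends on $t$. So $C$ is not isotrivial over $k(t)$.

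\subsection{Open Problems}

\begin{problem}
Does every curve of genus $\geq 3$ over a finitely generated field have, over some finite extension, a point with infinite $\pigeo$? Theorem \ref{generic} does not decide this. It leaves out finitely many $\ell$ for each point, and it says nothing on covers which are not pro-$\ell$.
\end{problem}

\begin{problem}
Is there a curve of genus $2$ over $\Q$ with infinite $\Q$-rational geometric fundamental group?
\end{problem}

\subsection{Terminology and Facts}\label{facts}

Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is meant topologically. An \emph{$\ell$-filtration} of a pro-$\ell$ group $\Gamma$ is a chain of open normal subgroups $\Gamma=\Gamma(1)\supseteq\Gamma(2)\supseteq\cdots$ with
\[ [\Gamma(m),\Gamma(n)]\subseteq\Gamma(m+n),\qquad \Gamma(n)^\ell\subseteq\Gamma(\ell n). \]
The quotients $\Gamma(n)/\Gamma(n+1)$ are then $\F_\ell$-vector spaces. We use three results from group theory.

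\smallskip
(F1) Given an $\ell$-filtration, let $A_n\subset\F_\ell[\Gamma]$ be the ideal spanned by the products $(\gamma_1-1)\cdots(\gamma_k-1)$ with $\gamma_i\in\Gamma(n_i)$ and $\sum n_i\geq n$. Then $\gamma\mapsto\gamma-1$ embeds $\Gamma(n)/\Gamma(n+1)$ into $A_n/A_{n+1}$. This is the theorem of Jennings and Lazard, applied to the finite group $\Gamma/\Gamma(n+1)$; see \cite{Laz} and \cite[Chapter III]{Pa}.

\smallskip
(F2) A pro-$\ell$ subgroup of $\GL_m(\Z_\ell)$ has finite rank and is therefore a product of finitely many procyclic subgroups; see \cite[Theorems 3.17 and 5.2]{DDMS}.

\smallskip
(F3) For a finitely generated pro-$\ell$ group $G$, let $D_n(G)=G\cap(1+\fm^n)$, where $\fm$ is the augmentation ideal of $\F_\ell[[G]]$. These subgroups form a basis of open neighborhoods of $1$, and a surjection $G\to G'$ maps $D_n(G)$ onto $D_n(G')$; see \cite[Chapter 11]{DDMS}. Let $G$ be free of rank $d$, and let $Q$ be its quotient by relations $w_i\in D_{n_i}(G)$, $n_i\geq 2$. If
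\[ 1-dt+\sum_i t^{n_i}<0\quad\text{for some } t\in(0,1), \]
then $Q$ is infinite by the theorem of Golod, Shafarevich and Vinberg, and it contains a free pro-$\ell$ group of rank $2$ by a theorem of Zelmanov \cite{Ze}; see also \cite{Er}.

\section{Derivations of the Lie Algebra of a Surface Group}\label{derivations}

Let $g\geq 2$, and let $\Pi$ be the pro-$\ell$ group with generators $x_1,y_1,\dots,x_g,y_g$ and the relation $\prod_i[x_i,y_i]=1$. Let $\Pi=\Pi_1\supset\Pi_2\supset\cdots$ be its lower central series, and put
\[ \fp_n=\Pi_n/\Pi_{n+1},\qquad \fp=\bigoplus_n\fp_n,\qquad H=\fp_1. \]
By Labute's theorem \cite{Lab}, the $\fp_n$ are free $\Z_\ell$-modules, and $\fp$ is the quotient of the free Lie algebra on $H$ by the ideal generated by $\omega=\sum_i[x_i,y_i]$. An automorphism of $\Pi$ acts on $\fp$ through its action on $H$, and it multiplies $\omega\in\bigwedge^2H$ by a unit.

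For $n\geq 1$ let $\fd_n$ be the module of derivations of $\fp$ of degree $n$. A linear map $\delta:H\to\fp_{n+1}$ extends to a derivation if and only if $\sum_i([\delta x_i,y_i]+[x_i,\delta y_i])=0$. As $\fp_{n+2}=[H,\fp_{n+1}]$, we get an equivariant exact sequence (cf.\ \cite{AK})
\begin{equation}\label{der-sequence}
0\longrightarrow\fd_n\longrightarrow\Hom(H,\fp_{n+1})\longrightarrow\Hom(\Z_\ell\,\omega,\fp_{n+2})\longrightarrow 0 .
\end{equation}

\begin{proposition}\label{ranks}
\begin{enumerate}[a)]
\item The module $\fd_n/\ad(\fp_n)$ is free of rank $O(\alpha^n/n^2)$.
\item If $\sigma\in\Aut(\Pi)$ acts on $H$ with prime order $q$, then
\[ \sum_{n\leq N}\rk(\fd_n^\sigma)\,\alpha^{-n}=\frac1q\log N+O(1). \]
\end{enumerate}
\end{proposition}

We need two lemmata. For a field $k$ over $\Z_\ell$, the enveloping algebra of $\fp\otimes k$ is $U=k\langle x_1,y_1,\dots,x_g,y_g\rangle/(\omega)$. If $y_1$ is taken as the largest letter, the leading word of $\omega$ is $y_1x_1$, which does not overlap itself. So the words not containing $y_1x_1$ form a basis of $U$. We call them \emph{reduced}.

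\begin{lemma}\label{center}
The map $\ad:\fp_n\to\fd_n$ is a split injection, and $\Pi$ has trivial center.
\end{lemma}
\emph{Proof.} Take $k=\F_\ell$, and let $z\in U_n$, $n\geq 1$, commute with $x_2$ and $y_2$. A reduced word stays reduced when it is multiplied by one of these letters on either side. Hence the reduced expression of $z$ commutes with $x_2$ and $y_2$ in the free algebra. It is then a multiple of both $x_2^n$ and $y_2^n$, so $z=0$. This shows that $\ad$ is injective modulo $\ell$, and both assertions follow. \qed

We fix an embedding $\Z_\ell\to\mathbb{C}$ and put $V=H\otimes\mathbb{C}$. For $s\in\GL(V)$ of finite order with $s\omega=\omega$, let $\chi_n(s)$ be the trace of $s$ on $\fp_n\otimes\mathbb{C}$.

\begin{lemma}\label{traces}
We have $\rk\fp_n=\alpha^n/n+O(\alpha^{n/2})$. If $s\neq\pm1$, then $\chi_n(s)=O(\beta^n)$ for some $\beta<\alpha$.
\end{lemma}
\emph{Proof.} Take $k=\mathbb{C}$. Counting reduced words gives $\dim U_n=2g\dim U_{n-1}-\dim U_{n-2}$ for $n\geq 2$. So in the exact sequence
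\[ U_{n-2}\otimes\omega\longrightarrow U_{n-1}\otimes V\longrightarrow U_n\longrightarrow 0 \]
the first map is injective. Together with the Poincar\'e--Birkhoff--Witt theorem this yields
\[ \frac{1}{1-\tr(s)\,t+t^2}=\sum_{n\geq0}\tr(s\,|\,U_n)\,t^n=\prod_{n\geq1}\det(1-st^n\,|\,\fp_n\otimes\mathbb{C})^{-1}. \]
Write $\tr(s)=\alpha_s+\alpha_s^{-1}$ with $|\alpha_s|\geq1$. Taking logarithms, we find
\[ \alpha_s^m+\alpha_s^{-m}=\sum_{n\mid m}n\,\chi_n(s^{m/n}). \]
For $s=1$ we have $\alpha_s=\alpha$, so $n\rk\fp_n\leq 2\alpha^n$. For any $s$, the proper divisors of $m$ therefore contribute $O(\alpha^{m/2})$, and $m\chi_m(s)=\alpha_s^m+O(\alpha^{m/2})$.

The eigenvalues of $s$ are roots of unity and are permuted by inversion. If $s\neq\pm1$, then $\tr(s)$ is thus real with $|\tr(s)|<2g$, which implies $|\alpha_s|<\alpha$. \qed

\noindent\emph{Proof of Proposition \ref{ranks}.} Since $2g\alpha-\alpha^2=1$, sequence (\ref{der-sequence}) and Lemma \ref{traces} give
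\begin{equation}\label{rank-d}
\rk\fd_n=\frac{2g\,\alpha^{n+1}}{n+1}-\frac{\alpha^{n+2}}{n+2}+O(\alpha^{n/2})=\frac{\alpha^n}{n}+O\Bigl(\frac{\alpha^n}{n^2}\Bigr).
\end{equation}
With Lemma \ref{center} this proves a).

If $\sigma$ acts on $H$ as a scalar $\zeta$, it acts on $\fd_n$ as $\zeta^n$. Then $\fd_n^\sigma$ is $\fd_n$ for $q\mid n$ and zero otherwise, and b) follows from (\ref{rank-d}). In the remaining case, each $\sigma^i$ with $0<i<q$ acts on $V$ as $\zeta s$, where $\zeta$ is a root of unity and $s\neq\pm1$ has finite order and fixes $\omega$. By (\ref{der-sequence}) its trace on $\fd_n$ is
\[ \zeta^n\bigl(\tr(s^{-1})\chi_{n+1}(s)-\chi_{n+2}(s)\bigr). \]
Averaging over the powers of $\sigma$, we get $\rk\fd_n^\sigma=\frac1q\rk\fd_n+O(\beta^n)$ with $\beta<\alpha$. Again b) follows from (\ref{rank-d}). \qed

\section{The Growth of Finitely Generated Groups of Automorphisms}\label{growth}

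We use two filtrations of the profinite group $\Aut(\Pi)$. In both cases a bar denotes the image in $\Out(\Pi)$.

For $n\geq1$ let $\cI_n$ be the group of automorphisms which act trivially on $\Pi/\Pi_{n+1}$. This is the Andreadakis--Johnson filtration. Sending $\varphi$ to the derivation induced by $x\mapsto\varphi(x)x^{-1}$ gives the usual $\Aut(\Pi)$-equivariant injection (cf.\ \cite{AK})
\begin{equation}\label{johnson}
\cI_n/\cI_{n+1}\hookrightarrow\fd_n .
\end{equation}
It maps the conjugations by elements of $\Pi_n$ onto $\ad(\fp_n)$. Hence $\overline{\cI}_n/\overline{\cI}_{n+1}$ is a subquotient of $\fd_n/\ad(\fp_n)$.

Let $\cA(n)$ be the group of automorphisms which act trivially on $\Pi/D_{n+1}(\Pi)$. These groups form a basis of open neighborhoods of the identity, $\cI_n\subseteq\cA(n)$, and $\cA(1)$ is the kernel of the action on $H/\ell H$. The identity
\[ (\varphi-1)(uv)=(\varphi-1)(u)\,\varphi(v)+u\,(\varphi-1)(v) \]
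in $\F_\ell[[\Pi]]$ shows that $\varphi\in\cA(n)$ if and only if $(\varphi-1)\fm^j\subseteq\fm^{j+n}$ for all $j\geq1$. Now $\varphi^\ell-1=(\varphi-1)^\ell$ and $\varphi\psi-\psi\varphi=(\varphi-1)(\psi-1)-(\psi-1)(\varphi-1)$. So $\cA(1)$ is a pro-$\ell$ group and the $\cA(n)$ form an $\ell$-filtration.

A subgroup $\Gamma$ of $\cA(1)$ inherits the $\ell$-filtration $\Gamma(n)=\Gamma\cap\cA(n)$, and a subgroup of $\overline{\cA}(1)$ inherits $\Gamma(n)=\Gamma\cap\overline{\cA}(n)$.

\begin{definition}
A group $\Gamma$ with an $\ell$-filtration is \emph{slow} if $\dim\Gamma(n)/\Gamma(n+1)=O(\beta^n)$ for some $\beta<\alpha$.
\end{definition}

\begin{proposition}\label{slow}
The following groups are slow:
\begin{enumerate}[a)]
\item every finitely generated subgroup of $\overline{\cA}(1)$;
\item every finitely generated subgroup of $\cA(1)$ which centralizes an automorphism $\sigma$ of $\Pi$ that acts on $H$ with finite order $>1$.
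\end{enumerate}
\end{proposition}

The following lemma is the step in which finite generation is used.

\begin{lemma}\label{gap}
Let $\Gamma$ be a finitely generated pro-$\ell$ group with an $\ell$-filtration. For each $k\geq1$ let $e_k$ elements of $\Gamma(k)$ be given, which we say have weight $k$. Assume:
\begin{enumerate}[(i)]
\item for each $n$, the group $\Gamma/\Gamma(n)$ is the product, in some order, of the cyclic subgroups generated by the given elements of weight $<n$;
\item $\sum_{k\leq N}e_k\alpha^{-k}\leq\theta\log N+O(1)$ for some $\theta\in(0,1)$.
\end{enumerate}
Then $\Gamma$ is slow.
\end{lemma}
\emph{Proof.} Let $A=\F_\ell[\Gamma]$, let $A_n$ be as in (F1), and put $h_n=\dim A/A_n$. We have $A_mA_n\subseteq A_{m+n}$, and $A/A_n$ is a quotient of $\F_\ell[\Gamma/\Gamma(n)]$. Let $\gamma_1,\dots,\gamma_d$ generate $\Gamma$.

We first show, by Schreier's argument, that
\begin{equation}\label{submult}
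h_{m+n}\leq(d+1)\,h_mh_n\qquad(m,n\geq1).
\end{equation}
Let $B=A/A_{m+n}$ and $I=A_n/A_{m+n}$. The $\gamma_i$ generate $B$ as an algebra. Choose a linear complement $W$ of $I$ in $B$ with $1\in W$, and a basis $w_1,\dots,w_{h_n}$ of $W$. Let $z_{ij}\in I$ be the $I$-component of $\gamma_iw_j$. The space $W+\sum Bz_{ij}$ contains $1$ and is stable under left multiplication by the $\gamma_i$, so it is $B$. It follows that $I=\sum Bz_{ij}$. Each $z_{ij}$ is annihilated by $A_m$. Thus $\dim I\leq d\,h_nh_m$, which gives (\ref{submult}).

Next we bound $h_n$ on average. Let $u_1,u_2,\dots$ be the given elements of weight $<n$, ordered as in (i), and let $k_1,k_2,\dots$ be their weights. Then $A/A_n$ is spanned by the ordered products $\prod_i(u_i-1)^{m_i}$ with $m_i\geq0$, and such a product lies in $A_n$ if $\sum m_ik_i\geq n$. Hence $h_n\leq\sum_{j<n}f_j$, where
\[ \sum_{j\geq0}f_jt^j=\prod_{k\geq1}(1-t^k)^{-e_k}. \]
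By (ii) we have $e_k\alpha^{-k}=O(\log(k+1))$, so $\sum e_k\alpha^{-2k}$ converges. Using $-\log(1-\alpha^{-k})=\alpha^{-k}+O(\alpha^{-2k})$ and (ii) once more, we obtain
\[ \sum_{n\leq N}h_n\alpha^{-n}\leq\frac1{\alpha-1}\sum_{j<N}f_j\alpha^{-j}\leq\frac1{\alpha-1}\prod_{k\leq N}(1-\alpha^{-k})^{-e_k}=O(N^\theta). \]

As $\theta<1$, there is an $m$ with $(d+1)h_m<\alpha^m$. Define $\beta<\alpha$ by $\beta^m=(d+1)h_m$. By (\ref{submult}), $(d+1)h_{jm}\leq\beta^{jm}$ for all $j\geq1$. The sequence $h_n$ is non-decreasing, so $h_n=O(\beta^n)$. Finally, $\dim\Gamma(n)/\Gamma(n+1)\leq h_{n+1}$ by (F1). \qed

\noindent\emph{Proof of Proposition \ref{slow}.} Let $\Gamma$ be as in b). After replacing $\sigma$ by a power we may assume that it acts on $H$ with prime order $q$. Put $\Gamma_k=\Gamma\cap\cI_k$, so that $\Gamma_k\subseteq\Gamma(k)$.

The group $\Gamma/\Gamma_1$ is a pro-$\ell$ subgroup of $\GL(H)$. By (F2) it is a product of finitely many procyclic groups. We lift generators of these to $\Gamma$ and give them weight $1$. For $k\geq1$, the map (\ref{johnson}) embeds $\Gamma_k/\Gamma_{k+1}$ into $\fd_k^\sigma$. So this abelian group has a system of at most $\rk\fd_k^\sigma$ generators. We lift them to $\Gamma_k$ and give them weight $k$.

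For $n\geq2$, the group $\Gamma/\Gamma_n$ is then the product of the procyclic groups generated by the elements of weight $<n$, in the order in which they were chosen. Since $\Gamma/\Gamma(n)$ is a finite quotient of it, condition (i) of Lemma \ref{gap} holds. Condition (ii) holds with $\theta=1/q$ by Proposition \ref{ranks}~b).

In case a) we argue in the same way with $\Gamma_k=\Gamma\cap\overline{\cI}_k$. Now $\Gamma_k/\Gamma_{k+1}$ is a subquotient of $\fd_k/\ad(\fp_k)$. By Proposition \ref{ranks}~a) it has $O(\alpha^k/k^2)$ generators, so the sum in (ii) is bounded. \qed

\begin{remark}
The condition $\theta<1$ cannot be weakened to $\theta\leq1$. The group $\Inn(\Pi)$ satisfies (i) and (ii) with $\theta=1$, and it is not slow.
\end{remark}

\section{Pro-Galois Curve Covers with Split Sections}\label{covers}

We first construct the group $\cG$ and then the cover.

\begin{proposition}\label{quotient}
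Let $\Gamma_0\subseteq\overline{\cA}(1)$ and $\Delta_1,\dots,\Delta_r\subseteq\cA(1)$ be slow subgroups. Then there are an integer $N$, a pro-$\ell$ group $\cG$ containing a free pro-$\ell$ group of rank $2$, a subgroup $\Lambda\subseteq\Aut(\Pi)$ and a homomorphism $\lambda:\Lambda\to\cG$ such that:
\begin{enumerate}[a)]
\item $\Lambda$ contains the full preimage of $\Gamma_0(N)$, and $\lambda(\Inn(\Pi))=\cG$;
\item $\Delta_i(N)\subseteq\ker(\lambda)$ for $i=1,\dots,r$.
\end{enumerate}
\end{proposition}
\emph{Proof.} For each $n$ choose a set $\Phi_n\subset\cA(n)$ consisting of representatives of a basis of $\Gamma_0(n)/\Gamma_0(n+1)$, lifted from $\Gamma_0(n)$ to $\cA(n)$, and of representatives in $\Delta_i(n)$ of bases of the $\Delta_i(n)/\Delta_i(n+1)$. Then $\#\Phi_n=O(\beta^n)$ for some $\beta$ with $1<\beta<\alpha$. Fix $t$ with $1/\alpha<t<1/\beta$. As $1-2gt+t^2<0$, we can choose $N$ such that
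\begin{equation}\label{GS}
1-2gt+t^2+2g\sum_{n\geq N}\#\Phi_n\,t^{n+1}<0 .
\end{equation}
Let $\kappa:\Pi\to Q$ be the quotient by the relations $\varphi(x)x^{-1}$, where $x$ runs through the $2g$ generators and $\varphi$ through the $\Phi_n$ with $n\geq N$. A relation coming from $\Phi_n$ lies in $D_{n+1}(\Pi)$. By (\ref{GS}) and (F3), $Q$ contains a free pro-$\ell$ group of rank $2$. This subgroup meets the center of $Q$ trivially, so it embeds into $\cG:=\Inn(Q)$.

The automorphisms $\varphi$ with $\kappa\circ\varphi=\kappa$ form a closed subgroup $\Lambda_0$ of $\Aut(\Pi)$. It contains $\Phi_n$ for $n\geq N$, because two homomorphisms which agree on generators are equal. Hence $\Lambda_0$ contains each $\Delta_i(N)$, and its image in $\Out(\Pi)$ contains $\Gamma_0(N)$. Put $\Lambda=\Inn(\Pi)\Lambda_0$. Every element of $\Lambda$ preserves $\ker(\kappa)$ and induces an inner automorphism of $Q$. This defines $\lambda$, which is surjective on $\Inn(\Pi)$ and trivial on $\Lambda_0$. \qed

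\subsubsection*{The Monodromy Groups}

Let $\cC\to S$ be as in Theorem \ref{main}. Let $C$ be the fiber over a geometric point $s$ of $S$, and choose a base point on $C$. The maximal pro-$\ell$ quotient of $\pi_1(C)$ is isomorphic to $\Pi$ by \cite[Expos\'e X, \S3]{SGA}. We identify the two groups. Then $H$ is the Tate module of the Jacobian of $C$. By \cite[Expos\'e X, 1.4]{SGA}, the map $\pi_1(\cC)\to\pi_1(S)$ is surjective, and its kernel $\cN$ is the image of $\pi_1(C)$. The next two lemmata are well known.

\begin{lemma}\label{exact}
The map $\pi_1(C)\to\cN$ identifies $\Pi$ with the maximal pro-$\ell$ quotient of $\cN$.
\end{lemma}
\emph{Proof.} For curves with a section, this is \cite[Expos\'e XIII, 4.3 and 4.4]{SGA}. We apply that case to $\cC\times_S\cC\to\cC$ with the diagonal section and obtain an action of $\pi_1(\cC)$ on $\Pi$. Restriction to $C\times C\to C$ shows that the induced action of $\pi_1(C)$ is by conjugation. As $\Pi$ has trivial center, $\pi_1(C)\to\Pi$ factors through $\cN$. \qed

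\begin{lemma}\label{fg}
If $S$ is of finite type over $\Z[1/\ell]$, every pro-$\ell$ quotient of $\pi_1(S)$ is finitely generated.
\end{lemma}
\emph{Proof.} We need that $H^1(S,\Z/\ell)$ is finite. The higher direct images of $\Z/\ell$ on $\Spec\Z[1/\ell]$ are constructible \cite[Th\'eor\`eme 1.1]{De}, and constructible sheaves on this scheme have finite cohomology groups \cite[Chapter II, \S3]{Mi}. The Leray spectral sequence gives the claim. \qed

By Lemma \ref{exact}, conjugation defines homomorphisms
\[ \rho:\pi_1(\cC)\longrightarrow\Aut(\Pi),\qquad\overline\rho:\pi_1(S)\longrightarrow\Out(\Pi), \]
with $\rho(\cN)=\Inn(\Pi)$. A section $P$, together with a path in $C$ from $P(s)$ to the base point, gives a splitting $P_*:\pi_1(S)\to\pi_1(\cC)$. Then $\rho_P:=\rho\circ P_*$ lifts $\overline\rho$.

\begin{lemma}\label{commute}
If $P$ is fixed by a non-trivial $S$-automorphism $\sigma$, then the image of $\rho_P$ centralizes an automorphism of $\Pi$ which acts on $H$ with finite order $>1$.
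\end{lemma}
\emph{Proof.} We may take $P(s)$ as base point. The automorphism $\sigma_*$ of $\pi_1(\cC)$ preserves $\cN$ and fixes $P_*(\pi_1(S))$ pointwise. So the induced automorphism of $\Pi$ commutes with the image of $\rho_P$. The automorphism scheme of $\cC$ is finite and unramified over $S$ \cite[Theorem 1.11]{DM}. As $S$ is connected, $\sigma_s$ is non-trivial. Since $g\geq2$, the finite group $\Aut(C)$ acts faithfully on the Jacobian, hence on $H$. \qed

\subsubsection*{Proof of Theorem \ref{main}}

Assume first that $S$ is of finite type over $\Z[1/\ell]$ and that the $\ell$-torsion $J_{\cC}[\ell]$ of the Jacobian is constant. Then the image $\Gamma_0$ of $\overline\rho$ lies in $\overline{\cA}(1)$, and the image $\Delta_i$ of $\rho_{P_i}$ lies in $\cA(1)$. These groups are finitely generated by Lemma \ref{fg}. By Lemma \ref{commute} and Proposition \ref{slow} they are slow.

Take $N$ and $\lambda:\Lambda\to\cG$ from Proposition \ref{quotient}, and define $T\to S$ by
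\[ \pi_1(T)=\overline\rho^{\,-1}(\Gamma_0(N))\cap\bigcap_{i=1}^r\rho_{P_i}^{-1}(\Delta_i(N)). \]
This is a Galois cover whose group is a finite $\ell$-group. We have $\rho(\pi_1(\cC_T))\subseteq\Lambda$, so we obtain a homomorphism
\[ \lambda\circ\rho:\pi_1(\cC_T)\longrightarrow\cG \]
which is already surjective on $\pi_1(C)$. Each finite quotient of $\cG$ thus defines an \'etale Galois cover of $\cC_T$ with one connected geometric fiber. This cover is smooth and proper over the connected scheme $T$, so all its geometric fibers are connected. Moreover, $\lambda\circ\rho$ is trivial on $P_{i*}(\pi_1(T))$, which means that $P_i$ splits completely. This proves a) and b) in the special case.

For the general case and the bound on the degree, we pass to the universal family. As $\ell^2\geq3$, curves of genus $g$ with a basis of the $\ell^2$-torsion of the Jacobian have a fine moduli scheme of finite type over $\Z[1/\ell]$; see \cite[\S5]{DM}. The non-trivial automorphisms of the universal curve form an open and closed subscheme of its automorphism scheme. So there is a scheme $Y$ of finite type over $\Z[1/\ell]$ which classifies such curves together with $r$ pairs consisting of a non-trivial automorphism and a section fixed by it. We apply the special case to each of the finitely many connected components $Y_j$ of $Y$ and obtain covers $T_j\to Y_j$.

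Now let $S$ be arbitrary. Let $S_2\to S_1\to S$ be the minimal connected Galois covers which trivialize $J_{\cC}[\ell^2]$ and $J_{\cC}[\ell]$. Over $S_2$, our data are pulled back by a morphism $S_2\to Y_j$. Let $T'$ be a connected component of $S_2\times_{Y_j}T_j$, and let $T$ be its Galois closure over $S$. Pro-Galois curve covers, their groups and the complete splitting of sections are preserved by base change, so a) and b) hold over $T$. The degree of $T$ is bounded in terms of $\#\GL_{2g}(\Z/\ell^2)$ and the degrees of the $T_j$. Finally, $T'\to S_2$ and $S_2\to S_1$ are Galois with $\ell$-groups. Hence so is $T\to S_1$, while the group of $S_1\to S$ is contained in $\GL_{2g}(\F_\ell)$. \qed

\section{Complementary Results}\label{complements}

\subsection{The Generic Curve}

We prove Theorem \ref{generic} and keep its notation. Let $\cC\to M$ be the universal curve and $J$ the Jacobian of $C$. Let
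\[ j:\cC\longrightarrow J_{\cC},\qquad R\longmapsto(2g-2)R-K_{\cC}, \]
where $K_{\cC}$ is the relative canonical class. This is a finite morphism. Let $\Kur\subset\overline K$ be the union of the function fields of the connected finite \'etale covers of $M$. All torsion points of $J$ are rational over $\Kur$. Recall that the geometric monodromy on the first homology is the level-$3$ subgroup of $\Sp_{2g}(\Z)$. So for $\ell\neq3$ the image of $G_K$ on the Tate module contains $\Sp_{2g}(\Z_\ell)$.

\begin{lemma}\label{nontorsion}
There is a $\sigma\in\Gal(\overline K|\Kur)$ such that $P-\sigma P$ has infinite order in $J(\overline K)$.
\end{lemma}
\emph{Proof.} Suppose that $P$ is rational over the function field of a finite \'etale cover $M'$ of $M$. As $M'$ is regular, $j(P)$ extends to a section of the abelian scheme over $M'$ \cite[8.4, Corollary 6]{BLR}. Since $j$ is finite, the closure of $P$ in $\cC_{M'}$ is finite and birational over $M'$, so it is a section. We get a holomorphic section of the universal curve over Teichm\"uller space. By Hubbard's theorem \cite{Hu,EK}, there is no such section for $g\geq3$, and for $g=2$ there are only the six Weierstrass sections. This contradicts the assumption on $P$.

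Hence there is a $\sigma\in\Gal(\overline K|\Kur)$ with $P':=\sigma P\neq P$. Suppose that $P-P'$ has finite order $m$.

Let $g\geq3$. By the Hurwitz formula, a function with divisor $m(P-P')$ has at most $2g$ branch points besides $0$ and $\infty$. So $C_{\overline K}$ can be defined over a field of transcendence degree at most $2g-1<3g-3$. This is impossible for the generic curve.

Let $g=2$, and let $\iota$ be the hyperelliptic involution. The class of $P+\iota P'$ is the sum of the canonical class and the non-zero torsion class $P-P'$. It is therefore fixed by $\sigma$, and by Riemann--Roch it contains only one effective divisor. Thus $P'=\sigma P\in\{P,\iota P'\}$, that is, $P'=\iota P'$. Then $P'$ and $P$ are Weierstrass points, a contradiction. \qed

Fix such a $\sigma$ and a finite Galois extension $E|K$ with $P\in C(E)$. Put $a=j(P)$. The point $a-\sigma a=(2g-2)(P-\sigma P)$ has infinite order, and $J(E)$ is finitely generated by the theorem of Mordell, Weil and N\'eron. So all but finitely many primes $\ell$ satisfy
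\begin{equation}\label{good}
\ell>\max(3,[E:K])\qquad\text{and}\qquad a-\sigma a\notin\ell J(E).
\end{equation}
We fix such a prime and use the notation of Section \ref{covers} for $\cC\to M$, with base point $P$. Let $B=\Gal(\overline K|E\Kur)$. The homomorphism $G_E\to\pi_1(\cC)$ induced by $P$ maps $B$ into $\cN$.

\begin{lemma}\label{onto}
The composition $B\to\cN\to\Pi$ is surjective.
\end{lemma}
\emph{Proof.} The group $\Sp_{2g}(\F_\ell)$ is generated by elements of order $\ell$. By (\ref{good}) it is thus contained in the image of $G_E$, and $J[\ell]$ is an irreducible $G_E$-module. Choose $z\in J(\overline K)$ with $\ell z=a$. The Kummer homomorphism
\[ B\longrightarrow J[\ell],\qquad\tau\longmapsto\tau z-z, \]
has $G_E$-stable image, so it is zero or surjective.

Suppose that it is zero, so that $z\in J(E\Kur)$. The groups $\Gal(E\Kur|E)$ and $\Gal(E\Kur|\Kur)$ are normal in $\Gal(E\Kur|K)$ and intersect trivially, so they commute. For $\gamma\in G_E$ we find
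\[ (\gamma-1)(z-\sigma z)=(1-\sigma)(\gamma z-z)=0, \]
because $\sigma$ fixes $J[\ell]$. Then $z-\sigma z\in J(E)$, contrary to (\ref{good}).

So $B$ acts transitively on the set $z+J[\ell]$, which has $\ell^{2g}$ elements. This set is the fiber over $P$ of the \'etale cover of $\cC$ obtained by pulling back multiplication by $\ell$ along $j$. Over $C_{\overline K}$ this cover is a $J[\ell]$-torsor, so $\cN$ acts on the fiber through $H/\ell H$, a group of order $\ell^{2g}$. It follows that $B$ maps onto $H/\ell H$, which is the Frattini quotient of $\Pi$. \qed

\noindent\emph{Proof of Theorem \ref{generic}.} Let $\ell$ satisfy (\ref{good}). We may enlarge $L$ so that it contains $E$. Let $Q$ be a quotient of $\Pi$ on which $G_L$ acts trivially. An element of $B$ acts on $\Pi$ as conjugation by its image in $\Pi$. By Lemma \ref{onto}, the image of $B\cap G_L$ is open in $\Pi$. Hence the center of $Q$ has finite index, and by Schur's theorem the commutator subgroup of $Q$ is finite. The abelianization of $Q$ is a quotient of the coinvariants $H_{G_L}$. These are finite, since the image of $G_L$ contains an open subgroup of $\Sp_{2g}(\Z_\ell)$. So $Q$ is finite. \qed

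\subsection{The Other Hypotheses}

The base change in Theorem \ref{main} cannot be omitted, even for $r=0$. For the generic curve and $\ell\neq3$, the $G_K$-module $H/\ell H$ has no non-zero trivial quotient. So over $K$ this curve has no non-trivial Galois curve cover whose group is an $\ell$-group.

The prime $\ell$ has to be invertible on $S$. A curve of $p$-rank $0$ in characteristic $p$ has no non-trivial Galois curve cover whose group is a $p$-group, even over an algebraically closed field.

\end{document}
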